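\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\ola{\overline a}
\newcommand\seq[1]{\langle #1\rangle}
\newcommand\emptyseq{\langle\rangle}
\newcommand\dom[1]{\mathcal D(#1)}
\newcommand\cut[1]{#1{\downarrow}}
\newcommand\tle{\trianglelefteq}
\newcommand\prs{\mathsf p}
\newcommand\mrs{\mathsf m}
\newcommand\pato{\twoheadrightarrow^{\prs}}
\newcommand\mato{\twoheadrightarrow^{\mrs}}
\newcommand\SR{\mathbb S}
\newcommand\BR{\mathbb B}
\newcommand\bS{\beta\mathbb S}
\newcommand\bbot{\beta{\bot}}
\newcommand\spto{\rightsquigarrow}
\newcommand\prog{\rightarrowtail}
\newcommand\std{\Rightarrow}
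\newcommand\hstd{\mathrel{\widehat{\Rightarrow}}}
\newcommand\hX{\mathrel{\widehat X}}
\newcommand\nf{\mathrm{nf}}
\newcommand\calA{\mathcal A}

\title{A Direct Confluence Proof for the\\
  Strict Ideal Completions of the Lambda Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Bahr's infinitary lambda calculi take the result of an infinite
  reduction to be a limit inferior in a partial order. He proved that
  three of them, called $001$, $101$ and $111$, are infinitarily
  normalising and confluent, with B\"ohm-like trees as normal forms.
  His proof develops a theory of residuals for transfinite reductions
  in order to reduce the problem to the confluence theorem of Kennaway
  et al.\ for metric calculi.

  In this paper we give a short proof from the definitions that treats
  the three calculi together. Normalisation holds because no reduction
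  can be continued for uncountably many steps. Normal forms are unique
  because every reduction is subsumed by a coinductively defined
  standard reduction, and standard reduction reaches at most one normal
  form. We use no residuals, no developments and no earlier confluence
  theorem. The metric confluence theorem follows as a consequence.
\end{abstract}

\section{Introduction}

Kennaway et al.~\cite{kksv97} defined one infinitary lambda calculus
for each triple of bits $a_0a_1a_2$. The bits declare the body of an
abstraction, the left side of an application and the right side of an
application to be strict ($0$) or non-strict ($1$). Convergence in
these calculi is metric. The calculi $001$, $101$ and $111$ become
confluent when every meaningless term is allowed to rewrite to $\bot$,
and their normal forms are then the B\"ohm, L\'evy-Longo and Berarducci
trees, respectively.

Bahr~\cite{bahr18} replaced the metric by a partial order and the limit
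by the limit inferior. With this change, non-termination produces
$\bot$ without the help of any rule. For example, let
$\Omega=(\lambda x.x\,x)(\lambda x.x\,x)$. Contracting $\Omega$ forever
takes $\lambda y.\Omega$ to $\lambda y.\bot$ in the calculi $101$ and
$111$, and to $\bot$ in the calculus $001$. Bahr's main
theorem~\cite[Section~5.3]{bahr18} says that these three calculi are
infinitarily normalising and confluent, and have the same normal forms
as their metric counterparts. Besides $\beta$, it needs only the rules
$\bot\,t\to\bot$ (if $a_1=0$) and $\lambda x.\bot\to\bot$ (if $a_0=0$).

The known proof has two layers. The first translates reductions into
the metric calculi and identifies the terms that must be treated as
meaningless there. It rests on an infinitary strip lemma, which is
proved by means of descendants, complete developments and paths. The
second layer is the metric confluence theorem. Czajka~\cite{czajka20}
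and Cerda and Vaux Auclair~\cite{cv23,cviwc} have since found simpler
proofs for the second layer, but these do not address the first.

In this paper, we replace both layers by one short argument. After
recalling the definitions (Section~\ref{sec:ideal}), we observe that
the limit of a reduction can be computed position by position, and
deduce that all reductions have countable length
(Section~\ref{sec:transfinite}). Hence \emph{every} strategy reaches a
normal form. We then define a standard reduction relation $\std$, in
the manner of Endrullis and Polonsky~\cite{ep13} and
Czajka~\cite{czajka20}, and show that $r\std t$ remains true when $t$
is reduced (Section~\ref{sec:standard}). The point is that limit
ordinals cause no difficulty. If the top of $t$ eventually comes to
rest, we pass to its subtrees. If it does not, the limit is $\bot$, and
each of the infinitely many steps at the top of $t$ forces a step at
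the top of $r$. So $r$ diverges, which is what $r\std\bot$ means. Since
$\std$ relates a tree to at most one normal form, confluence follows
(Theorem~\ref{thm:main} in Section~\ref{sec:confluence}). Unfolding
$\std$ identifies the normal forms with those of the metric calculi
(Section~\ref{sec:correspondence}). Section~\ref{sec:related} describes
what we owe to earlier work.

We take the definitions of the calculi from~\cite{bahr18}, but assume
none of the results of that paper.

\section{The Ideal Completion}
\label{sec:ideal}

This section fixes the trees and the order on which the calculi are
built.

A \emph{position} is a finite sequence over $\{0,1,2\}$. We write
$\emptyseq$ for the empty sequence, $p\cdot q$ for concatenation and
$\le$ for the prefix order. A \emph{lambda tree} is a partial function
$t$, with domain $\dom t$, that labels positions by $\lambda$, $@$,
variables or positions, subject to three conditions:
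$p\cdot\seq0\in\dom t$ implies $t(p)=\lambda$;
$p\cdot\seq i\in\dom t$ with $i\in\{1,2\}$ implies $t(p)=@$; and if
$t(p)$ is a position $q$, then $q\le p$ and $t(q)=\lambda$. A label of
the last kind is a bound variable that points to its binder. We
identify trees with their graphs, so that $\subseteq$, $\cap$ and
$\cup$ apply to them.

Every tree is the empty tree $\bot$, a variable $x$, an abstraction
$\lambda x.u$, or an application $u\,v$. The \emph{children} of a tree
are given by $(\lambda x.u)|_0=u$, $(u\,v)|_1=u$ and $(u\,v)|_2=v$, and
the subtree $t|_p$ is obtained by iteration. Two trees \emph{have the
same root} if they are the same variable, both abstractions, or both
applications. When we compare the children of abstractions, we use the
same fresh name for the bound variable in each. To have fresh names
always available we take the set of variables to be uncountable. This
loses nothing, as reduction will never create a free variable. We write
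$u[x/v]$ for the capture-free substitution of $v$ for $x$ in $u$.

\begin{definition}
  Fix a \emph{strictness signature} $\ola=a_0a_1a_2\in\{0,1\}^3$. The
  \emph{depth} of the position $\seq{i_1,\dots,i_n}$ is
  $a_{i_1}+\dots+a_{i_n}$. A position is \emph{strict} if it has the
  form $p\cdot\seq i$ with $a_i=0$, and $\cut p$ is the longest prefix
  of $p$ that is not strict. A tree is \emph{guarded} if the depth is
  unbounded along each of its infinite branches.
\end{definition}

Note that $\cut p$ has the same depth as $p$, and that
$\cut p=\emptyseq$ iff this depth is $0$. By K\"onig's Lemma, a guarded
tree has finitely many positions of each depth. Guarded trees are
closed under the constructors, subtrees and substitution. From now on,
\emph{tree} means guarded lambda tree.

\begin{definition}
  The partial order $\tle$ on trees is defined as follows: $s\tle t$ if
  $s\subseteq t$ and, whenever $p\in\dom s$ and $p\cdot\seq i\in\dom t$
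  is strict, also $p\cdot\seq i\in\dom s$.
\end{definition}

For a set $Q$ of positions, $t\setminus Q$ is the restriction of $t$ to
the positions that have no prefix in $Q$. Two properties are immediate
from the definition:
\begin{gather}
  t\setminus Q\tle t\quad\text{if no position in $Q$ is strict;}
  \label{eq:prune}\\
  c\tle d\quad\text{if } c\subseteq d\subseteq t \text{ and } c\tle t.
  \label{eq:between}
\end{gather}

\section{Transfinite Reductions}
\label{sec:transfinite}

The results of this section hold for every signature and do not depend
on the rewrite rules.

A \emph{rewrite system} $R$ is a set of pairs of trees $(u,v)$ with
$u\neq\bot$; such a $u$ is a \emph{redex}. We only consider systems
that are invariant under renaming and create no free variables. A
\emph{step} $s\to_p t$ replaces the subtree $u$ at position $p$ of $s$
by $v$, for some $(u,v)\in R$. Its depth is the depth of $p$. A tree
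that admits no step is a \emph{normal form}.

\begin{definition}
  The \emph{context} of a step $s\to_p t$ is the greatest tree $c$ with
  $c\tle s$, $c\tle t$ and $p\notin\dom c$. Let
  $(t_\iota\to_{p_\iota}t_{\iota+1})_{\iota<\alpha}$ be a sequence of
  steps with contexts $c_\iota$. It is a \emph{$\prs$-continuous
  reduction} if
  \[
    t_\gamma=\liminf_{\iota\to\gamma}c_\iota
    :=\sup_{\delta<\gamma}\ \inf_{\delta\le\iota<\gamma}c_\iota
  \]
  for all limit ordinals $\gamma<\alpha$, where $\sup$ and $\inf$ refer
  to $\tle$. It \emph{$\prs$-converges} to $t_\alpha$, written
  $t_0\pato_R t_\alpha$, if this equation holds for all limit ordinals
  $\gamma\le\alpha$.
\end{definition}

The first lemma removes the order from the picture.

\begin{lemma}
  \label{lem:limit}
  \begin{enumerate}[(i)]
  \item The context of $s\to_p t$ is
    $s\setminus\{\cut p\}=t\setminus\{\cut p\}$.
  \item For a $\prs$-continuous reduction of limit length $\alpha$, the
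    tree $\liminf_{\iota\to\alpha}c_\iota$ exists and equals
    $\bigcup_{\delta<\alpha}\bigcap_{\delta\le\iota<\alpha}c_\iota$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) The two trees are equal, omit $p$, and lie below $s$ and $t$ by
  \eqref{eq:prune}. Let $c\tle s$ omit $p$. Then $c$ omits $\cut p$,
  because $p\in\dom s$ is reached from $\cut p$ through strict
  positions. So $c\tle s\setminus\{\cut p\}$ by \eqref{eq:between}.

  (ii) Put $d_\delta=t_\delta\setminus
  \{\cut{p_\iota}\mid\delta\le\iota<\alpha\}$. By induction on $\iota$,
  we have $d_\delta\tle t_\iota$ and $d_\delta\tle c_\iota$ for
  $\delta\le\iota<\alpha$. Indeed, $d_\delta\tle t_\delta$ by
  \eqref{eq:prune}; $d_\delta\tle t_\iota$ gives
  $d_\delta\tle c_\iota\tle t_{\iota+1}$ by (i) and \eqref{eq:between};
  and at a limit $\gamma$ we have
  $d_\delta\tle\inf_{\delta\le\iota<\gamma}c_\iota\tle t_\gamma$.
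  Together with (i), this shows
  $d_\delta=\bigcap_{\delta\le\iota<\alpha}c_\iota$. Every lower bound
  of these $c_\iota$ is contained in $d_\delta$, hence below it by
  \eqref{eq:between}. So $d_\delta$ is their infimum, and the
  $d_\delta$ form a chain.

  Let $d$ be the union of this chain. By the definition of $\tle$, it
  lies above every $d_\delta$ and below every upper bound of the chain.
  It is guarded: a branch of $d$ whose positions beyond some
  $q\in\dom{d_\delta}$ are all strict is already a branch of
  $d_\delta$.
\end{proof}

\begin{theorem}
  \label{thm:countable}
  Every $\prs$-continuous reduction has countable length. Consequently,
  for every rewrite system $R$ and tree $s$, there is a normal form $t$
  with $s\pato_R t$.
\end{theorem}
\begin{proof}
  Suppose that a $\prs$-continuous reduction has length $\omega_1$.
  There are countably many positions, so some position $p$ carries
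  uncountably many steps. Choose $p$ minimal. From some
  $\delta<\omega_1$ on, no step takes place at a proper prefix of $p$.
  Let $\gamma<\omega_1$ be the supremum of the indices of the first
  $\omega$ steps at $p$ after $\delta$. Their contexts omit $p$, so
  $p\notin\dom{t_\gamma}$ by Lemma~\ref{lem:limit}. After that, $p$
  never returns to the domain: only a step at a proper prefix of $p$
  could add it, and by Lemma~\ref{lem:limit} a limit cannot. Hence
  there are no steps at $p$ from $\gamma$ on, a contradiction.

  Now start from $s$, perform an arbitrary step whenever there is one,
  and use Lemma~\ref{lem:limit} to continue at limit ordinals. This
  process stops before $\omega_1$, and it can stop only at a normal
  form.
\end{proof}

We shall want to restrict a reduction to a child without renumbering
its steps. For this purpose we allow steps that do nothing.

\begin{definition}
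  A \emph{run} is a family of trees $(t_\iota)_{\delta\le\iota\le\alpha}$
  together with, for each $\delta\le\iota<\alpha$, either a step
  $t_\iota\to t_{\iota+1}$ with context $c_\iota$ or a \emph{pause}
  $t_\iota=t_{\iota+1}=c_\iota$. For each limit ordinal $\gamma$ with
  $\delta<\gamma\le\alpha$, position $q$ and label $l$, we require
  \begin{equation}
    t_\gamma(q)=l\iff
    c_\iota(q)=l\text{ for all sufficiently large }\iota<\gamma.
    \tag{L}\label{eq:L}
  \end{equation}
\end{definition}

By Lemma~\ref{lem:limit}, every $\prs$-convergent reduction is a run.
The restriction of a run to a closed subinterval is again a run.

\begin{lemma}
  \label{lem:split}
  In a run without steps of depth $0$, either all trees are $\bot$, or
  all have the same root and, for each child index $i$, the children
  $t_\iota|_i$ form a run.
\end{lemma}
\begin{proof}
  A run that starts at $\bot$ stays there. Otherwise each $c_\iota$ has
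  the same root as $t_\iota$ and $t_{\iota+1}$, so by \eqref{eq:L} the
  root never changes. If it is an abstraction, one fresh name serves
  for the bound variable throughout. A step at $\seq i\cdot p$ is a
  step at $p$ in child $i$ and a pause in the other child, if any.
  Since its depth is positive,
  $\cut{(\seq i\cdot p)}=\seq i\cdot(\cut p)$. Thus the children of
  $c_\iota$ are the contexts of this step and this pause. Condition
  \eqref{eq:L} concerns one position at a time, so the children inherit
  it.
\end{proof}

\section{Beta Reduction}
\label{sec:beta}

We turn to the rewrite systems
\[
  \beta=\{((\lambda x.u)\,v,\;u[x/v])\},\qquad
  \SR=\{(u,\bot)\mid u|_i=\bot\text{ for some $i$ with }a_i=0\}
\]
and their union $\bS$. Throughout this section
$\ola\in\{001,101,111\}$. In other words,
\[
  a_2=1,\qquad\text{and}\qquad a_0=0\text{ implies }a_1=0.
\]
For $111$ the system $\SR$ is empty.

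We first single out the trees that standard reduction may replace by
$\bot$ (Section~\ref{sec:divergence}). We then show that standard
reduction subsumes all reductions (Section~\ref{sec:standard}) and
reaches at most one normal form (Section~\ref{sec:confluence}). The
comparison with the metric calculi comes last
(Section~\ref{sec:correspondence}) and plays no part in the confluence
proof.

\subsection{Divergence}
\label{sec:divergence}

\begin{definition}
  \emph{Spine steps} $r\spto_p r'$ are generated by
  \[
    (\lambda x.u)\,v\spto_{\emptyseq}u[x/v],\qquad
    \bot\spto_{\emptyseq}\bot,
  \]
  and the following rule: if $r\spto_p r'$, then
  $r\,v\spto_{\seq1\cdot p}r'\,v$ and, provided $a_0=0$, also
  $\lambda x.r\spto_{\seq0\cdot p}\lambda x.r'$. We write $r\prog r'$
  if there is a finite spine reduction $r\spto^*r'$ that contains a
  step of depth $0$. A tree $r$ \emph{diverges} if there is an infinite
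  sequence $r\prog r'\prog r''\prog\cdots$.
\end{definition}

The loop on $\bot$ makes $\bot$ behave like $\Omega$. Apart from it,
$\spto$ is weak head reduction for $101$ and $111$, and head spine
reduction~\cite{bkks87} for $001$. For instance, $\Omega\,y$ diverges
iff $a_1=0$, and $\lambda y.\Omega$ diverges iff $a_0=0$.

\begin{lemma}
  \label{lem:spine}
  \begin{enumerate}[(i)]
  \item If $r\spto_p r'$, then $r[x/v]\spto_p r'[x/v]$. In particular,
    substitution preserves divergence.
  \item If $a_i=0$, then a spine reduction of the child $r|_i$ lifts to
    a spine reduction of $r$ with steps of the same depths. In
    particular, $r$ diverges if $r|_i$ does.
  \item If $r\spto_p r'$ and $r\spto r''$ with $r'\neq r''$, then
    $a_0=0$, and there is a tree $w$ with $r'\spto w$ and
    $r''\spto_{p'}w$, where $p'$ is no longer than $p$.
  \item If $r\spto r'$, then $r$ diverges iff $r'$ does.
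  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) follows by induction on $p$, using the usual commutation of
  substitutions at the root. (ii) holds by definition, since $i\neq2$.

  (iii) The two steps take place at different positions on a single
  branch. So the outer one contracts a redex $(\lambda x.u)\,v$, and
  the inner one is a spine step $u\spto u'$ in its body, which requires
  $a_0=0$. By (i), either order leads to $u'[x/v]$. The outer step
  keeps its position and the inner one moves up.

  (iv) Clearly $r$ diverges if $r'$ does. Conversely, let
  $r=r_0\spto r_1\spto\cdots$ have infinitely many steps of depth $0$,
  and put $r'_0=r'$. Suppose we have $r'\spto^*r'_n$ and
  $r_n\spto r'_n$. If $r'_n=r_{n+1}$, then $r'$ diverges. Otherwise
  (iii) gives $a_0=0$ and a tree $r'_{n+1}$ with $r'_n\spto r'_{n+1}$
  and $r_{n+1}\spto r'_{n+1}$. If this goes on forever, we obtain an
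  infinite spine reduction from $r'$. All its steps have depth $0$,
  because $a_0=a_1=0$.
\end{proof}

\subsection{Standard Reduction}
\label{sec:standard}

For a relation $X$ on trees, we write $r\hX t$ if $r$ and $t$ have the
same root and $r|_i\mathrel X t|_i$ for each child index $i$. In this
case neither tree is $\bot$.

\begin{definition}
  \label{def:std}
  \emph{Standard reduction} $\std$ is the largest relation $X$ on trees
  such that $r\mathrel X t$ implies one of the following:
  \begin{enumerate}[(a)]
  \item $t=\bot$ and $r$ diverges;
  \item $r\spto^*r'\hX t$ for some $r'$.
  \end{enumerate}
\end{definition}

Thus $r\std t$ holds iff (a) or (b) holds with $\std$ in place of $X$.
The definition is invariant under permutations of the variables, so it
does not matter which fresh name is chosen for a bound variable. Note
that $t$ need not be normal, and that a divergent subtree need not be
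replaced by $\bot$. For example, $\Omega\,y\std\Omega\,y$ and
$\Omega\,y\std\bot\,y$ hold for all three signatures.

\begin{lemma}
  \label{lem:std}
  \begin{enumerate}[(i)]
  \item $t\std t$ for all $t$.
  \item If $r\spto^*r'\std t$, then $r\std t$.
  \item If $r\std t$ and $u\std v$, then $r[x/u]\std t[x/v]$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (i), the identity relation satisfies Definition~\ref{def:std},
  because $\bot$ diverges. (ii) is immediate. For (iii), we check that
  $X={\std}\cup\{(r[x/u],t[x/v])\mid r\std t\}$ satisfies
  Definition~\ref{def:std}. Let $r\std t$. If $t=\bot$, then $r[x/u]$
  diverges by Lemma~\ref{lem:spine}(i). Otherwise $r\spto^*r'\hstd t$,
  and $r[x/u]\spto^*r'[x/u]$ by the same lemma. If $t=x$, then
  $r'[x/u]=u\std v$, so $r[x/u]\std t[x/v]$ by (ii). In the remaining
  cases $r'[x/u]\hX t[x/v]$.
\end{proof}

Only one property of the $\SR$-rules matters for standardisation. Call
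a tree $u$ \emph{void} if every $r$ with $r\std u$ diverges, and put
\[
  \bbot=\beta\cup\{(u,\bot)\mid u\text{ void},\ u\neq\bot\}.
\]
If $r\std u$ and $u$ is an $\SR$-redex, then $r\spto^*r'$ for some $r'$
with a divergent child $r'|_i$ and $a_i=0$. So $r$ diverges by
Lemma~\ref{lem:spine}(ii). Hence $\bS\subseteq\bbot$.

\begin{lemma}
  \label{lem:step}
  Let $r\std t$, and let $t\to_p t'$ be a $\bbot$-step. Then
  $r\std t'$. If $p$ has depth $0$, then moreover $r\prog r'\std t'$
  for some $r'$.
\end{lemma}
\begin{proof}
  We use induction on $p$. For $p=\emptyseq$, the second claim implies
  the first by Lemma~\ref{lem:std}(ii). If $t$ is void and $t'=\bot$,
  then $r$ diverges, so $r\prog r'$ for some divergent $r'$, and
  $r'\std\bot$. If $t=(\lambda x.u)\,v$ and $t'=u[x/v]$, unfolding
  $r\std t$ twice gives $r\spto^*r_1\,r_2$ and
  $r_1\spto^*\lambda x.r_0$ with $r_0\std u$ and $r_2\std v$. By
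  Lemma~\ref{lem:std}(iii),
  \[
    r\spto^*(\lambda x.r_0)\,r_2\spto_{\emptyseq}r_0[x/r_2]\std u[x/v].
  \]

  For $p=\seq i\cdot q$, let $r\spto^*w\hstd t$. The induction
  hypothesis for $w|_i\std t|_i\to_q t'|_i$ gives $w\hstd t'$, so
  $r\std t'$. If $p$ has depth $0$, then $a_i=0$ and $q$ has depth $0$.
  The induction hypothesis then also gives $w|_i\prog w'\std t'|_i$ for
  some $w'$. By Lemma~\ref{lem:spine}(ii), this lifts to
  $w\prog r'\hstd t'$.
\end{proof}

The second claim of this lemma is what carries us through the limits.

\begin{theorem}[standardisation]
  \label{thm:std}
  If $(t_\iota)_{\delta\le\iota\le\alpha}$ is a $\bbot$-run and
  $r\std t_\delta$, then $r\std t_\alpha$.
\end{theorem}
\begin{proof}
  We use induction on $\alpha$, for all runs and all $r$ at once. The
  case $\alpha=\delta$ is trivial, and the successor case follows from
  Lemma~\ref{lem:step}. Let $\alpha$ be a limit ordinal. Let $X$
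  consist of all pairs $(r,t_\alpha)$ such that
  $(t_\iota)_{\delta\le\iota\le\alpha}$ is a $\bbot$-run with
  $\delta<\alpha$ and $r\std t_\delta$. It suffices to show that $X$
  satisfies Definition~\ref{def:std}. Take such a pair and such a run.

  Suppose first that steps of depth $0$ occur cofinally in $\alpha$.
  Their contexts are $\bot$, so $t_\alpha=\bot$ by \eqref{eq:L}. Let
  $\iota$ be the index of one of them. The induction hypothesis gives
  $r\std t_\iota$, and Lemma~\ref{lem:step} gives
  $r\prog r'\std t_{\iota+1}$. The same reasoning applies to $r'$ and
  the part of the run from $\iota+1$ on. Repeating it, we obtain
  $r\prog r'\prog r''\prog\cdots$. Thus (a) holds.

  Otherwise, there is some $\gamma$ with $\delta\le\gamma<\alpha$ from
  which on no step has depth $0$. The induction hypothesis gives
  $r\std t_\gamma$. If $t_\gamma=\bot$, then $t_\alpha=\bot$ and (a)
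  holds. If not, then $r\spto^*r'\hstd t_\gamma$. By
  Lemma~\ref{lem:split}, $t_\alpha$ has the same root as $t_\gamma$,
  and each $(t_\iota|_i)_{\gamma\le\iota\le\alpha}$ is a run. Hence
  $r'\hX t_\alpha$, and (b) holds.
\end{proof}

\subsection{Infinitary Normalisation and Confluence}
\label{sec:confluence}

Here \emph{normal} means $\bS$-normal. The children of a normal form
are normal. We begin by showing that a spine step cannot lead away from
a normal form.

\begin{lemma}
  \label{lem:stay}
  Let $t$ be normal and $r\spto_p r'$.
  \begin{enumerate}[(i)]
  \item If $r\hstd t$, then $p\neq\emptyseq$ and $r'\hstd t$.
  \item If $r\std t$, then $r'\std t$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We use induction on the length of $p$, proving (i) before (ii) for
  each length.

  (i) Suppose $p=\emptyseq$. Then $r=(\lambda x.u)\,v$ and
  $t=t_1\,t_2$ with $\lambda x.u\std t_1$. Spine reducts of an
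  abstraction are abstractions. So either $t_1$ is an abstraction, and
  $t$ is a $\beta$-redex, or $t_1=\bot$ and $\lambda x.u$ diverges. In
  the second case $a_0=0$, hence $a_1=0$, and $t$ is an $\SR$-redex.
  Both are impossible. Thus $p=\seq i\cdot q$, and $r'\hstd t$ follows
  from (ii) for the step at $q$ in child $i$.

  (ii) For $t=\bot$, use Lemma~\ref{lem:spine}(iv). Otherwise
  $r\spto^*w\hstd t$. Move the step $r\spto_p r'$ along this reduction
  by Lemma~\ref{lem:spine}(iii). Either it is absorbed, so that
  $r'\spto^*w$, or we obtain $r'\spto^*w'$ and $w\spto_{p'}w'$ with
  $p'$ no longer than $p$. In the latter case $w'\hstd t$ by (i). In
  both cases $r'\std t$.
\end{proof}

\begin{lemma}
  \label{lem:bot}
  If $t$ is normal and $r\std t$, then $t=\bot$ iff $r$ diverges.
\end{lemma}
\begin{proof}
  If $t=\bot$, then $r$ diverges by definition. For the converse we use
  induction on the number of positions of depth $0$ in $t$. Suppose
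  that $r$ diverges and $t\neq\bot$, so that $r\spto^*w\hstd t$. Then
  $w$ diverges by Lemma~\ref{lem:spine}(iv). By
  Lemma~\ref{lem:stay}(i), no spine reduction from $w$ has a step at
  the root, so the divergence takes place within one child $w|_i$. As
  it involves steps of depth $0$, we have $a_i=0$, and $w|_i$ diverges.
  The induction hypothesis gives $t|_i=\bot$. But then $t$ is an
  $\SR$-redex.
\end{proof}

\begin{proposition}
  \label{prop:unique}
  If $r\std t$ and $r\std t'$ with $t$ and $t'$ normal, then $t=t'$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:bot}, both or neither of $t$ and $t'$ are $\bot$.
  If neither is, let $r\spto^*w\hstd t$. Lemma~\ref{lem:stay}(ii) gives
  $w\std t'$, say $w\spto^*w'\hstd t'$, and Lemma~\ref{lem:stay}(i)
  gives $w'\hstd t$. So $t$ and $t'$ have the same root, and their
  children $t|_i$ and $t'|_i$ satisfy the hypothesis again, with
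  $w'|_i$ in place of $r$. By induction on positions, $t$ and $t'$
  agree everywhere.
\end{proof}

\begin{theorem}[infinitary normalisation and confluence]
  \label{thm:main}
  Let $\ola\in\{001,101,111\}$. For every tree $s$ there is exactly one
  normal form $\nf(s)$ with $s\pato_{\bS}\nf(s)$. If $s\pato_{\bS}t_1$
  and $s\pato_{\bS}t_2$, then $t_1\pato_{\bS}\nf(s)$ and
  $t_2\pato_{\bS}\nf(s)$.
\end{theorem}
\begin{proof}
  Let $s\pato_{\bS}t\pato_{\bS}n$ with $n$ normal, where either
  reduction may be empty. From $s\std s$ we obtain $s\std t$ and then
  $s\std n$ by Theorem~\ref{thm:std}. By Proposition~\ref{prop:unique},
  $n$ therefore depends only on $s$. By Theorem~\ref{thm:countable},
  such an $n$ exists for every $t$ with $s\pato_{\bS}t$.
\end{proof}

\begin{corollary}
  \label{cor:nf}
  Every tree $t$ satisfies $t\std\nf(t)$, and $t$ diverges iff
  $\nf(t)=\bot$. If $r\std t$, then $\nf(r)=\nf(t)$; in particular, $r$
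  diverges iff $t$ does.
\end{corollary}
\begin{proof}
  The first sentence follows from Theorem~\ref{thm:std} and
  Lemma~\ref{lem:bot}. If $r\std t$, then $r\std\nf(t)$ by
  Theorem~\ref{thm:std}, so $\nf(r)=\nf(t)$ by
  Proposition~\ref{prop:unique}.
\end{proof}

\subsection{Correspondence}
\label{sec:correspondence}

It remains to show that $\nf(s)$ is the B\"ohm-like tree of $s$, that
is, its normal form in the metric calculus. We recall that
calculus~\cite{kksv97,kov99} in the formulation of~\cite{bahr18}.

\begin{definition}
  A reduction $(t_\iota\to_{p_\iota}t_{\iota+1})_{\iota<\alpha}$
  \emph{$\mrs$-converges}, written $t_0\mato t_\alpha$, if for every
  limit ordinal $\gamma\le\alpha$ and every $d<\omega$, the following
  holds for all sufficiently large $\iota<\gamma$: $p_\iota$ has depth
  at least $d$, and $t_\iota$ agrees with $t_\gamma$ at all positions
  of depth less than $d$.

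  A tree is \emph{stable} if none of its finite $\beta$-reducts has a
  $\beta$-redex at depth $0$, \emph{active} if none of its finite
  $\beta$-reducts is stable, and \emph{total} if it does not contain
  $\bot$. An \emph{instance} of $t$ results from replacing each
  occurrence of $\bot$ in $t$ by some total active tree. Let
  $\calA_\bot$ be the set of trees that have an active instance.
  \emph{B\"ohm reduction} is the rewrite system
  $\BR=\beta\cup\{(u,\bot)\mid u\in\calA_\bot,\ u\neq\bot\}$.
\end{definition}

\begin{lemma}
  \label{lem:active}
  A tree belongs to $\calA_\bot$ iff it diverges.
\end{lemma}
\begin{proof}
  We first show that a total tree $t$ is active iff it diverges. If $t$
  is active, then so are its finite $\beta$-reducts, and we can keep
  reducing to a redex of depth $0$ and contracting it. This reduction
  $\prs$-converges to $\bot$, so $t$ diverges by
  Corollary~\ref{cor:nf}. Conversely, if $t$ diverges, then each finite
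  $\beta$-reduct $u$ of $t$ is total, and it diverges by
  Theorem~\ref{thm:std} and Corollary~\ref{cor:nf}. Spine steps from
  total trees are $\beta$-steps, so $u$ is not stable.

  Now let $t$ be arbitrary. It has instances, since $\Omega$ is active.
  Each instance $t'$ satisfies $t'\std t$, because the pairs of
  corresponding subtrees satisfy Definition~\ref{def:std}. By
  Corollary~\ref{cor:nf}, $t$ diverges iff $t'$ diverges, that is, iff
  $t'$ is active.
\end{proof}

\begin{theorem}
  \label{thm:metric}
  Let $\ola\in\{001,101,111\}$. The systems $\BR$ and $\bS$ have the
  same normal forms. Moreover, $s\mato_\BR\nf(s)$ for every tree $s$,
  and $s\mato_\BR t$ implies $\nf(s)=\nf(t)$. Hence $\mato_\BR$ is
  confluent, and $\nf(s)$ is the unique normal form of $s$ under it.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:active}, $\BR$ extends $\beta$ by contracting the
  divergent trees other than $\bot$. Every $\SR$-redex diverges, and by
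  Corollary~\ref{cor:nf} no $\bS$-normal form other than $\bot$ does.
  So the normal forms coincide.

  Divergent trees are void by Corollary~\ref{cor:nf}, so
  $\BR\subseteq\bbot$. An $\mrs$-convergent reduction satisfies
  \eqref{eq:L}: as $\iota$ approaches a limit $\gamma$, the position
  $\cut{p_\iota}$ is eventually deeper than any given $q$, so that
  $c_\iota$, $t_\iota$ and $t_\gamma$ eventually agree at $q$. Thus
  $s\mato_\BR t$ implies $s\std t$ by Theorem~\ref{thm:std}, and hence
  $\nf(s)=\nf(t)$.

  Finally, we unfold $s\std n$, where $n=\nf(s)$, into a reduction.
  Visit the positions of $n$, including those of its occurrences of
  $\bot$, in order of length. We maintain that, when $q$ is visited,
  the current tree has a subtree $r$ at $q$ with $r\std n|_q$. If
  $n|_q=\bot$, then $r$ diverges, and we contract it to $\bot$ unless
  it is $\bot$ already. Otherwise we perform the $\beta$-steps of a
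  reduction $r\spto^*r'\hstd n|_q$. This settles the label at $q$ and
  establishes the invariant for its children. Each visit takes finitely
  many steps, all at or below $q$, so it affects neither the positions
  already visited nor the other subtrees still waiting. Since $n$ is
  guarded, only finitely many positions of each depth are visited.
  Therefore the reduction $\mrs$-converges to $n$.
\end{proof}

\section{Related Work}
\label{sec:related}

The calculi and Theorem~\ref{thm:main} are due to Bahr~\cite{bahr18},
who builds on Blom's preservation calculi~\cite{blom04} and on his own
work on first-order rewriting~\cite{bahr14}. Lemma~\ref{lem:limit}
reproves, in the form we need, Bahr's description of contexts and
limits. In Theorem~\ref{thm:metric}, the confluence of B\"ohm reduction
is due to Kennaway et al.~\cite{kksv97}, and the agreement of the
normal forms to Bahr. What is new here is the proof, which reverses the
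dependence between the two confluence theorems.

The closest proof is Czajka's~\cite{czajka20}, which concerns metric
B\"ohm reduction in the $111$ calculus. The plan of deriving confluence
from a coinductive standard reduction that has a clause for $\bot$ and
reaches a unique normal form is his. His standard reduction always
leads to a normal form, and he relates it to arbitrary reductions with
the help of a separate standardisation theorem for $\beta$, the
postponement of $\bot$-steps, and axioms for meaningless terms. Our
relation admits arbitrary targets, so it can be carried along a
reduction step by step. Its clause for $\bot$ asks only for an infinite
spine reduction, which the limit case of Theorem~\ref{thm:std}
constructs directly. Czajka's result is more general in another
direction, as it allows other sets of meaningless terms.

Clause (b) of Definition~\ref{def:std} follows the coinductive standard
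reduction of Endrullis and Polonsky~\cite{ep13}. The technique of
absorbing a $\beta$-step through a substitution lemma
(Lemmas~\ref{lem:std} and~\ref{lem:step}) is familiar from their work
and from finitary standardisation proofs such as those of
Plotkin~\cite{plotkin75} and Kashima~\cite{kashima00}. Spine reduction
goes back to Barendregt et al.~\cite{bkks87}, and its diamond property
is well known. Divergence is a version of Blom's $0$-activeness that is
restricted to spine steps. The counting in Theorem~\ref{thm:countable}
adapts the usual proof that strongly convergent metric reductions are
countable~\cite{kksv95}. It yields normalisation here because limits
always exist.

Cerda and Vaux Auclair~\cite{cv23,cviwc} prove confluence of the metric
$001$ and $101$ calculi by simulating reductions in a resource calculus
through the Taylor expansion. Those proofs use the confluence and
termination of the resource calculus, and they cover neither the $111$
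calculus nor $\prs$-convergence.

\end{document}
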